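\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{definition}{Definition}

\newcommand{\CC}{{\mathbb{C}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\calO}{{\mathcal{O}}}
\newcommand{\calZ}{{\mathcal{Z}}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ext}{\mathrm{Ext}}
\newcommand{\Dsgr}{D_{\mathrm{sg}}^{\mathrm{gr}}}
\DeclareMathOperator{\cok}{cok}
\DeclareMathOperator{\rk}{rk}

\title{Poincar\'e series and Coxeter elements for Gorenstein surface
singularities of arbitrary exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Poincar\'e series of a Kleinian singularity or of a Fuchsian singularity of
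genus~0 is a quotient of characteristic polynomials of Coxeter elements. We
extend this to all quasihomogeneous Gorenstein surface singularities. In genus~0
and for every odd exponent $R>0$, the denominator is the same as before, and the
Coxeter element in the numerator is the degree shift on the Grothendieck group
of the graded category of singularities. For even $R>0$, one vertex is added to
both diagrams, and in general this cannot be avoided. For $R\geq5$ these results
hold in every genus.
\end{abstract}

\section*{Introduction}
A Gorenstein normal surface singularity with good $\CC^*$-action has a graded
coordinate algebra $A$, and its canonical module is $A(R)$ for an integer $R$,
the exponent. Kleinian singularities have $R=-1$ and Fuchsian singularities have
$R=1$. Most quasihomogeneous hypersurface singularities have a larger exponent.

Ebeling \cite{E02,E03} expressed the Poincar\'e series $p_A$ of Kleinian
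singularities, and of Fuchsian singularities of genus~0, as a quotient of the
characteristic polynomials of two Coxeter elements. In the Fuchsian case this was
found independently by Lenzing and de la Pe\~na, see \cite{LP}. Ebeling and Ploog
gave a common proof of the two formulas in \cite{EP1}. In \cite{EP2} they went on
to Fuchsian singularities of any genus, at the price of replacing two of the
reflections by an Eichler--Siegel transformation.

Here we treat all exponents and keep the original meaning of a Coxeter element:
it is the product of the reflections in a basis of roots. For $R>0$ there is a
natural candidate for the numerator, the degree shift $\sigma$ acting on the
numerical Grothendieck group of the graded category of singularities. However,
the Coxeter transformation of that category is $\sigma^R$, so exceptional
collections factorise $\sigma^R$ into reflections, and not $\sigma$. Apart from a
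few cases with $R\leq4$, listed below, we show that $\sigma$ \emph{is itself a
Coxeter element if and only if $R$ is odd or $4p_A(-1)=1$}, and that for even $R$
it always extends to a Coxeter element of a lattice whose rank is greater by one.

The proof twists the Euler form by a polynomial in $\sigma$. The shifts of a
general $\CC^*$-orbit then give a chain of isotropic vectors, and we use this
chain to split off roots one at a time.

\section{Gorenstein singularities with good $\CC^*$-action}\label{sec:sing}
Let $X=\mathrm{Spec}(A)$, where $A=\bigoplus_{k\geq0}A_k$ is a finitely generated
normal graded domain of dimension two with $A_0=\CC$. We assume that the
$\CC^*$-action is effective. The Poincar\'e series of a graded module $M$ is
$p_M(t)=\sum_k\dim(M_k)t^k$, and $M(j)_k=M_{j+k}$.

\paragraph{The orbifold curve.}
The quotient stack $\calZ$ of the complement of the vertex by $\CC^*$ is a smooth
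projective orbifold curve. Let $g$ be its genus and let
$2\leq\alpha_1\leq\dots\leq\alpha_r$ be the orders of its orbifold points.

Suppose that $X$ is Gorenstein of exponent $R$. Then $\omega_\calZ=\calO(R)$, and
$R$ is prime to each $\alpha_i$ \cite{Dol}. If $R>0$ and $g=0$, then $r\geq3$. Let
$P\cong P(1)$ be the simple sheaf at an ordinary point. The simple sheaves at the
$i$-th orbifold point are $S^i_j=S^i_0(j)$ for $j\in\ZZ/\alpha_i$, where $S_0^i$
is the one with a nonzero section. Serre duality gives
\begin{equation}\label{eq:simple}
\chi(P,P)=0,\qquad \chi(S^i_j,S^i_l)=\delta_{l,j}-\delta_{l,j+R}
\end{equation}
for the Euler form, and simple sheaves at different points are orthogonal. Modulo
the radical of $\chi$, the K-group of $\calZ$ is generated by $\calO$, $P$ and the
$S^i_j$ with $j\neq0$.

\paragraph{The category of singularities.}
Assume $R\geq1$. Let $\Dsgr(A)$ be the bounded derived category of finitely
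generated graded $A$-modules modulo perfect complexes. We use two facts about it.
It has a semiorthogonal decomposition into $R$ exceptional objects and
$D^b(\calZ)$ \cite{Or}, and its Serre functor is $(R)[1]$ \cite[Section~2]{IT}.

Let $V_+$ be its K-group modulo the radical of the Euler form $\chi$, and let
$\sigma$ be the isometry of $V_+$ induced by $M\mapsto M(1)$. Then
\begin{equation}\label{eq:serre}
\chi(y,x)=-\chi(x,\sigma^Ry),
\end{equation}
and $V_+$ is torsion free of rank at most
\[ n:=R+2+\sum_{i=1}^r(\alpha_i-1). \]
We shall see that it is free of rank $n$.

\section{Lattices and the Poincar\'e series}

\paragraph{Coxeter elements.}
A \emph{root} of a lattice with symmetric form $\langle-,-\rangle$ is a vector $e$
with $\langle e,e\rangle=-2$. It defines the reflection
$x\mapsto x+\langle x,e\rangle e$. The \emph{Coxeter element} of an ordered
$\ZZ$-basis of roots is the product of their reflections in that order. We
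normalise the characteristic polynomial of an automorphism $\tau$ as
$\det(1-t\tau^{-1})$.

\paragraph{Application to the geometric case.}
Take the star-shaped tree with centre $E$ and arms of
$\alpha_1-1,\dots,\alpha_r-1$ further vertices. Its vertices, all regarded as roots
whatever $g$ is, span a lattice $V_-$ in which adjacent vertices have product~1.
Following \cite{EP1}, let $V_0$ be obtained by adjoining a vector $u_0$ to the
radical. It has the basis of roots consisting of the arms, $E$ and $E-u_0$. The
characteristic polynomial of its Coxeter element is \cite[Remark~1]{E03}
\[ \Delta_0(t)=(1-t)^2\prod_{i=1}^r(1+t+\dots+t^{\alpha_i-1}). \]
An additional arm with one vertex changes this to
$\widetilde\Delta_0=(1+t)\Delta_0$.

\begin{theorem}\label{thm:main}
Let $X$ be Gorenstein of exponent $R\geq2$. Assume $n\geq7$, which is automatic if
$g=0$ or $R\geq5$.
\begin{itemize}
\item[{\rm (i)}] Let $R$ be odd, and equip $V_+$ with the form
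\[ \langle x,y\rangle=-(x,y)-(y,x),\quad\text{where }
   (x,y)=\chi\big(x,(-\sigma)^{(R-1)/2}y\big). \]
Then $V_+$ has a basis of roots whose Coxeter element is $\sigma$. Its
characteristic polynomial $\Delta_+$ satisfies
\[ p_A=\frac{\Delta_+}{\Delta_0}. \]
\item[{\rm (ii)}] Let $R$ be even. Then $V_+$ is a primitive subgroup of corank one
in a lattice $\widetilde V_+$ with a basis of roots whose Coxeter element restricts
to $\sigma$. Its characteristic polynomial $\widetilde\Delta_+$ satisfies
\[ p_A=\frac{\widetilde\Delta_+}{\widetilde\Delta_0}. \]
\item[{\rm (iii)}] Let $R\geq4$ be even. Then $\sigma$ is a Coxeter element for some
symmetric form on $V_+$ if and only if $4p_A(-1)=1$.
\end{itemize}
Part {\rm (i)} also holds for $R=1$, with no condition on $n$, if $g=0$ or some
$\alpha_i\geq4$.
\end{theorem}

For $R=1$ and $g=0$, the formula in (i) is \cite[Theorem~1(ii)]{EP1}. For $R=1$
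and $g>0$, the same quotient occurs in \cite{E03,EP2}, and the group $V_+$ is
studied in \cite{L2}; what is added here is the basis of roots. For some bimodal
singularities, $p_A\Delta_0$ is compared with Coxeter elements in
\cite[Section~6]{EP3}.

If one asks only for the polynomials and allows a few more arms, the method of
proof covers all singularities.

\begin{corollary}\label{cor:iff}
The series $p_A$ is a quotient of the characteristic polynomials of two Coxeter
elements if and only if $X$ is Gorenstein.
\end{corollary}

\begin{remark}\label{rem:sharp}
The characteristic polynomial of a Coxeter element is $\det(G^t+tG)$ for a
unitriangular integral matrix $G$, see below. Hence it is reciprocal, and its
value at $-1$ is a square. The singularity $x^4+y^4+z^3=0$ has $g=0$, $R=2$ and
$(p_A\Delta_0)(-1)=3$. So the extra vertex in (ii) is needed even on the level of
polynomials.

Some restriction is also needed for $R=1$. The singularity $x^6+y^6+z^2=0$ has
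$g=2$, $r=0$ and $p_A\Delta_0=1+t^3$. If this were $\det(G^t+tG)$, the entries of
$G$ above the diagonal would satisfy $a^2+b^2+c^2-abc=3$, which is impossible
modulo~4.
\end{remark}

\begin{remark}
The hypothesis $n\geq7$ excludes only $r=0$ with $R\leq4$, and $r=1$ with
$(R,\alpha_1)=(2,3)$ or $(3,2)$. We do not decide these cases, nor the remaining
ones with $R=1$. For $R=2$, we prove that the condition in (iii) is necessary, but
not that it is sufficient.
\end{remark}

\section{Proof of the Theorem}

\paragraph{An algebraic result.}
A \emph{bilinear lattice} $W$ is a free abelian group of finite rank with an
integral bilinear form $(-,-)$, not necessarily symmetric. We write $\det W$ for
the Gram determinant. If $W$ is unimodular, its \emph{monodromy} is the isometry
$\tau$ determined by
\begin{equation}\label{eq:mono}
(y,x)=-(x,\tau y).
\end{equation}
A sequence $e_1,\dots,e_l$ is \emph{exceptional} if $(e_i,e_i)=1$ and $(e_i,e_j)=0$
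for $i>j$. An exceptional basis with Gram matrix $G$ is a basis of roots for
$\langle x,y\rangle=-(x,y)-(y,x)$, and its Coxeter element is $-G^{-1}G^t=\tau$.
Every ordered basis of roots arises in this way; see \cite[Section~3]{EP1}. So we
have to construct exceptional bases.

If $(e,e)=1$, then \emph{removing} $e$ means replacing $W$ by
$e^\perp=\{y\mid (e,y)=0\}$. This is the algebraic form of undoing a plumbing,
cf.\ \cite{Li}. It does not change the determinant, and an exceptional basis of
$e^\perp$ followed by $e$ is one of $W$. In particular, if $\det W=1$, then every
exceptional sequence of length $\rk W-1$ extends to an exceptional basis.

\begin{definition}
A \emph{chain} of length $m\geq1$ in a unimodular bilinear lattice $W$ is a
sequence $x_1,\dots,x_m$ such that
\[ (x_i,x_j)=0,\qquad (x_i,-)=\lambda_i,\qquad (-,x_i)=-\lambda_{i-1}
   \qquad (1\leq i,j\leq m) \]
for a surjective homomorphism
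$\lambda=(\lambda_0,\dots,\lambda_m)\colon W\to\ZZ^{m+1}$. Its \emph{residue} is
$T=\ker\lambda/(\ZZ x_1+\dots+\ZZ x_m)$.
\end{definition}

The residue is a bilinear lattice of rank $\rk W-2m-1$, possibly degenerate. Let
$\cok T$ be the cokernel of $T\to T^*$, $y\mapsto(y,-)$. Choose $v\in W$ with
$\lambda(v)=(0,\dots,0,1)$. Then $(v,x_i)=0$ for all $i$, so $(v,-)$ defines an
element of $T^*$. \emph{Its class generates $\cok T$.} Indeed, an element of $T^*$
extends to a functional $(y,-)$ on $W$ which vanishes on the $x_i$, and this forces
$y\in\ZZ v+\ker\lambda$.

\begin{lemma}\label{lem:move}
Let $W$ have a chain of length $m$ with residue $T$, and suppose that $\cok T$ is
$0$, $\ZZ/2$ or $\ZZ$.
\begin{itemize}
\item[{\rm (a)}] Let $\varepsilon\colon T\to\ZZ$ be a surjective functional which
generates $\cok T$. After removing a suitable vector, there is a chain of length
$m$ with residue $\ker\varepsilon$.
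\item[{\rm (b)}] Let $m\geq2$, and let $L$ be a unimodular bilinear lattice which
contains $T$ as a primitive sublattice of corank one. After removing a suitable
vector, there is a chain of length $m-1$ with residue $L$.
\end{itemize}
\end{lemma}

\begin{proof}
A generator of $\cok T$ is unique up to sign. Hence, changing $v$ by an element of
$\ker\lambda$, we can make $\pm(v,-)$ equal to any given functional on $T$ which
generates $\cok T$.

(a) Arrange $(v,-)=\pm\varepsilon$ and put $e=v+(1-(v,v))x_m$. Then $(e,e)=1$, the
$x_i$ lie in $e^\perp$, and $(e,-)$ induces $\pm\varepsilon$ on $T$. As
$\varepsilon$ is surjective, $W=e^\perp+\ker\lambda$. So $\lambda$ is still
surjective on $e^\perp$, and the new residue is $\ker\varepsilon$.

(b) Write $L=T+\ZZ y$. Since $L$ is unimodular, $(y,-)_L$ generates $\cok T$. After
a change of sign of $y$, we may assume $(v,-)=(y,-)_L$ on $T$. Lift $T$ to
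$\ker\lambda$ and identify the group $L$ with $T+\ZZ v$ by $y\mapsto v$.

The shorter chain $x_1,\dots,x_{m-1}$ has the residue $T'=T+\ZZ v+\ZZ x_m$, on which
$(-,x_m)=0$. Thus evaluation at $x_m$ maps the cyclic group $\cok T'$ onto $\ZZ$,
and is an isomorphism. Put $\rho(a)=(a,v)_L-(a,v)$ for $a\in L$. The subgroup
$\{a+\rho(a)x_m\mid a\in L\}$ of $T'$ is the kernel of a functional with value $1$
on $x_m$. It is isometric to $L$, because
\[ (a+\rho(a)x_m,\,a'+\rho(a')x_m)=(a,a')+\rho(a)\lambda_m(a')=(a,a')_L. \]
Now apply (a) to the shorter chain.
\end{proof}

\begin{lemma}\label{lem:pair}
Let $(x,x)=0$ and $(f,f)=(x,f)=-(f,x)=1$. Let $y_1,\dots,y_l$ be an exceptional
sequence with $(x,y_i)=(y_i,x)=0$ for all $i$. Then there is an exceptional
sequence of length $l+2$.
\end{lemma}

\begin{proof}
Take the vectors $y_i+(f,y_i)x$, followed by $f+x$ and $f$.
\end{proof}

\begin{proposition}\label{prop:basis}
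Let $\det W=1$. Then $W$ has an exceptional basis if it has
\begin{itemize}
\item[{\rm (a)}] a chain of length $2$ whose residue has one of the Gram matrices
\[ G_1=\begin{pmatrix}1&k\\0&1\end{pmatrix}\ (k=0,\pm1),\quad
   G_2=\begin{pmatrix}1&0\\1&0\end{pmatrix},\quad
   G_3=-\begin{pmatrix}1&0&-1\\0&1&0\\0&0&1\end{pmatrix}, \]
\item[{\rm (b)}] or a chain of length $m\geq3$ with residue $0$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) Let $L_3$ and $L_4$ have bases $(a_i)$ and $(b_i)$ with the Gram matrices
\[ \begin{pmatrix}1&2&0\\0&1&1\\0&0&1\end{pmatrix}\quad\text{and}\quad
  -\begin{pmatrix}1&0&1&-1\\0&1&3&0\\0&0&1&2\\0&0&0&1\end{pmatrix}. \]
The pairs $(a_1,a_3)$ and $(a_2,\pm a_3)$ realise $G_1$, the pair $(a_3,a_2-a_1)$
realises $G_2$, and $(b_1,b_2,b_4)$ realises $G_3$. These sublattices are primitive
of corank one, with cokernel $0$ or $\ZZ$. By Lemma~\ref{lem:move}(b) we may assume
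that $W$ has a chain $x_1$ of length one with residue $L=L_3$ or $L_4$.

Both lattices have an exceptional basis. For $L_4$, the Gram matrix of the basis
$(b_1,\,b_4+6b_2-2b_3,\,b_2,\,b_3)$ is block upper triangular with diagonal blocks
$-\left(\begin{smallmatrix}1&\pm3\\0&1\end{smallmatrix}\right)$. Each block has
determinant~1 and contains the vector $(1,\mp1)$ of square~1, so it has an
exceptional basis.

Both lattices also contain vectors $y,y'$ with $(y,y)=0$ and
$\langle y,y'\rangle=-1$, namely $a_2-a_1,\,a_3$ and $b_3-b_4,\,b_1-b_2$. Lift
them to $\ker\lambda$, and choose $f$ with $\lambda(f)=(1,1)$. Adding a multiple
of $y'$ to $f$, we achieve $\langle f,y\rangle=-1$. Then adding a multiple of $y$,
we achieve $(f,f)=1$. Apply Lemma~\ref{lem:pair} to $x_1$, $f$ and a lift of an
exceptional basis of $L$. This gives an exceptional sequence of length
$\rk L+2=\rk W-1$, which suffices.

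(b) If $m>3$, use Lemma~\ref{lem:move}(b) with $L$ unimodular of rank one, and then
Lemma~\ref{lem:move}(a). This lowers $m$ by one and keeps the residue~$0$. If $m=3$,
the residue of the shorter chain $x_1,x_2$ has the basis $v+(1-(v,v))x_3,\ x_3$.
Its Gram matrix is $G_2$, so (a) applies.
\end{proof}

The next lemma disposes of the residues which come from orbifold points.

\begin{definition}
A \emph{tube} is a unimodular bilinear lattice $T$ with generators $s_j$,
$j\in\ZZ/\alpha$, the single relation $\sum_js_j=0$, and a form
$(s_j,s_l)=c_{l-j}$ of the following kind. The element $c=\sum_jc_jz^j$ of
$\Lambda=\ZZ[z]/(z^\alpha-1)$ satisfies $\eta c=z^p-z^q$ for some $p,q$, where
either $\eta=1$, or $\alpha$ is odd and $\eta=1+z$. For
$J\subset\{1,\dots,\alpha-1\}$, let $T_J$ be the span of the $s_j$ with $j\in J$.
\end{definition}

\begin{lemma}\label{lem:tube}
Let $W$ have a chain whose residue is the orthogonal sum of a tube $T$ and a
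unimodular lattice $T'$. Let $T_I$ be unimodular, where $I=\emptyset$ is allowed.
After removing suitable vectors, there is a chain of the same length with residue
$T_I\oplus T'$.
\end{lemma}

\begin{proof}
Suppose that we have reached the residue $T_J\oplus T'$ with $J\supsetneq I$. Then
$C=\cok T_J$ is cyclic. As $T_I$ is unimodular, $C$ is generated by the coordinate
functionals $s_j^*$ with $j\in J\setminus I$. By Lemma~\ref{lem:move}(a), it is
enough to show that $C$ is $0$, $\ZZ/2$ or $\ZZ$, and that one of these functionals
generates it. We argue as one does for the incidence matrix of a signed graph.

Identifying $s_j^*$ with $z^j$, the group $C$ is the quotient of $\Lambda$ by the
subgroup spanned by the $z^l$ with $l\notin J$ and the $z^jc$ with $j\in J$.
Multiplication by $\eta$ is injective on $\Lambda$. Hence it embeds $C$ into the
quotient $Q$ of $\Lambda$ by the subgroup spanned by
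\[ \eta z^l\quad(l\notin J),\qquad z^{j+p}-z^{j+q}\quad(j\in J). \]
Each of these relations kills a monomial or identifies two monomials up to sign. So
$Q$ is a direct sum of copies of $\ZZ$ and $\ZZ/2$, and every monomial is zero or
generates one summand.

If $C$ is finite, it therefore has order at most two, and we are done. Otherwise
$C\cong\ZZ$, and the projection to one of the summands $\ZZ$ is injective on $C$.
The images of the $\eta z^j$, $j\in J\setminus I$, lie in $\{0,\pm1,\pm2\}$ and
generate the image of $C$. One of least nonzero absolute value generates it alone.
\end{proof}

Our chains will be parts of orbits of the monodromy.

\begin{lemma}\label{lem:orbit}
Let $W$ be a bilinear lattice with an automorphism $\tau$ satisfying
\eqref{eq:mono}. Let $m\geq1$ and $x_i=\tau^ix_0$, and suppose that
\[ (x_0,x_j)=0\quad(-m<j\leq m),\qquad (x_0,x_{-m})=\pm1. \]
\begin{itemize}
\item[{\rm (a)}] If $W$ is unimodular, then $x_1,\dots,x_m$ is a chain with
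$\lambda_i=(x_i,-)$ for $0\leq i\leq m$, and its residue is unimodular.
\item[{\rm (b)}] Let $T$ be a unimodular sublattice with $(x_i,T)=0$ for
$0\leq i\leq m$. If $x_{-m},\dots,x_m$ and a basis of $T$ form a basis of $W$, then
$W$ is unimodular.
\end{itemize}
\end{lemma}

\begin{proof}
By \eqref{eq:mono}, $\tau$ is an isometry and $(-,x_i)=-(x_{i-1},-)$. The matrix
$((x_i,x_{j-m}))_{0\leq i,j\leq m}$ is triangular with diagonal entries $\pm1$, so
$\lambda$ is surjective. We can take $v=\pm x_0$. Then $(v,-)$ vanishes on
$\ker\lambda$, so the cokernel of the residue is zero. This proves (a).

For (b), order the rows of the Gram matrix as $x_0,\dots,x_m;\,T;\,x_{-m},\dots,x_{-1}$
and the columns as $x_{-m},\dots,x_0;\,T;\,x_1,\dots,x_m$. The result is block
triangular. The two outer diagonal blocks are triangular with diagonal entries
$\pm1$.
\end{proof}

\paragraph{Geometrical model for the lattice.}
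Let $X$ be Gorenstein with $R\geq1$. To a simple sheaf $F$ on $\calZ$ we attach the
one-dimensional graded module $M_F=\bigoplus_{k\geq0}H^0(F(k))$. The residue field
of $A$ is denoted by $\CC$.

\begin{lemma}\label{lem:euler}
For simple sheaves $F,F'$, the Euler form of $\Dsgr(A)$ satisfies
\begin{gather*}
\chi(M_F,M_{F'}(j))=\chi(F,F'(j))\quad\text{for }0\leq j\leq R,\\
\sum_{l\geq0}\chi(M_F,\CC(-l))\,t^l=p_{M_F}(t)/p_A(t).
\end{gather*}
\end{lemma}

\begin{proof}
The only local cohomology of $M_F$ at the vertex is $H^1=\bigoplus_{k<0}H^0(F(k))$.
By local duality, $\Ext^*_A(M_F,A)$ is concentrated in degrees $>R$. Thus the
graded groups $\Ext^i_{\rm gr}(M_F,A(-l))$ vanish for $l\geq-R$.

Let $N$ be a finitely generated module concentrated in degrees $\geq-R$. Its minimal
free resolution involves only such $A(-l)$. Morphisms $M_F\to N[i]$ in $\Dsgr(A)$
are the direct limit of the morphisms $M_F\to\Omega^kN[k+i]$ in the derived
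category, where $\Omega^kN$ are the syzygies \cite{Bu}. All maps in this direct
system are isomorphisms, so the limit is $\Ext^i_{\rm gr}(M_F,N)$.

For $N=\CC(-l)$, the dimensions of these spaces are the graded Betti numbers of
$M_F$. This gives the second formula. For $N=M_{F'}(j)$, the cokernel of
$N\subset\bigoplus_{k\in\ZZ}H^0(F'(j+k))$ lives in negative degrees, whereas the
resolution of $M_F$ is generated in degrees $\geq0$. So $N$ can be replaced by the
larger module. Since torsion sheaves have no higher cohomology, adjunction yields
$\Ext^i_{\rm gr}(M_F,N)=\Ext^i_\calZ(F,F'(j))$.
\end{proof}

In $V_+$, put $u=[M_P]$, $s^i_j=[M_{S^i_j}]$ and $\kappa=[\CC]$. We write $s$ for any
of the $s^i_j$. The part of $M_F$ of positive degree is $M_{F(1)}(-1)$. Therefore
\begin{equation}\label{eq:shift}
\sigma^{-1}[M_{F(1)}]=[M_F]-h^0(F)\kappa,\qquad\text{in particular }
\kappa=u-\sigma^{-1}u.
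\end{equation}
Lemma~\ref{lem:euler} gives $\chi([M_F],\kappa)=h^0(F)$. Together with
\eqref{eq:simple}, \eqref{eq:serre} and \eqref{eq:shift} it shows
\begin{gather}
\chi(u,\sigma^ju)=\chi(u,\sigma^js)=\chi(s,u)=0\quad(0\leq j\leq R),\qquad
\chi(u,\sigma^{-1}u)=-1,\label{eq:zero}\\
\chi(u,\sigma^{R+1}[M_F])=-\chi([M_F],\sigma^{-1}u)=h^0(F).\label{eq:top}
\end{gather}

\begin{lemma}\label{lem:basis}
The vectors $\sigma^{-k}u$ with $0\leq k\leq R+1$ and $s^i_j$ with $j\neq0$ form a
basis of $V_+$, and $\chi$ has determinant $1$. Moreover, $\sum_js^i_j=u$ for
each~$i$.
\end{lemma}

\begin{proof}
Consider the Gram matrix of these $n$ vectors. The only nonzero entry in the column
of $u$ is a $1$ in the row of $\sigma^{-R-1}u$. For $k\leq R$, the row of
$\sigma^{-k}u$ vanishes on the $s^i_j$ and on $u,\dots,\sigma^{-k}u$, and has the
entry $-1$ on $\sigma^{-k-1}u$. By \eqref{eq:simple}, the $s^i_j$ form an
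exceptional sequence when taken in the order $j=R,2R,\dots,(\alpha_i-1)R$. So the
determinant is $(-1)^{R+1}(-1)^{R+1}=1$. The span is then a direct summand of rank
$n$, hence all of $V_+$. Finally, $\chi(y,\sum_js^i_j-u)=0$ for every basis vector
$y$, by \eqref{eq:simple}, \eqref{eq:zero} and \eqref{eq:top}.
\end{proof}

Let $T^i$ be the span of the $s^i_j$ with $j\neq0$, and let $T=\bigoplus_iT^i$. We
identify $T$ with $(T+\ZZ u)/\ZZ u$. Then $T^i$ is generated by all $s^i_j$, subject
to $\sum_js_j^i=0$, and $T$ has the $\chi$-isometry $z\colon s^i_j\mapsto s^i_{j+1}$.
By Lemma~\ref{lem:euler},
\begin{equation}\label{eq:z}
\chi(y,\sigma^jy')=\chi(y,z^jy')\qquad\text{for }y,y'\in T,\ 0\leq j\leq R.
\end{equation}

\paragraph{Computing the Poincar\'e series.}
We compare $\sigma^{-1}$ with a perturbation of rank one. This device comes from
\cite[\S18]{L1} and is also used in \cite{EP1,EP2}.

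\begin{proposition}\label{prop:series}
For every $R\geq1$, one has $\det(1-t\sigma^{-1})=p_A(t)\Delta_0(t)$.
\end{proposition}

\begin{proof}
Write $\theta=\sigma^{-1}$. By \eqref{eq:zero}, the coordinate functional of the
basis vector $\theta^{R+1}u$ is $\varphi=-\chi(\theta^Ru,-)$. Put
$\theta'(y)=\theta y-\varphi(y)\theta^{R+2}u$. Then $\theta'$ is nilpotent on the span
of $u,\dots,\theta^{R+1}u$. By \eqref{eq:shift}, it acts as $z^{-1}$ on the quotient,
which is $T$. Hence $\det(1-t\theta')=\Delta_0/(1-t)^2$. On the other hand,
\[ \frac{\det(1-t\theta')}{\det(1-t\theta)}
   =1+t\varphi\big((1-t\theta)^{-1}\theta^{R+2}u\big)
   =-\sum_{l\geq0}\chi(u,\theta^{l+1}u)\,t^l. \]
We have $u-\theta^{l+1}u=\sum_{j=0}^l\theta^j\kappa$ and $p_{M_P}=1/(1-t)$. By
Lemma~\ref{lem:euler}, the last series is thus $1/((1-t)^2p_A)$.
\end{proof}

\paragraph{Odd exponents.}
Let $R=2m-1\geq3$ and $(x,y)=\chi(x,(-\sigma)^{m-1}y)$. By \eqref{eq:serre}, this form
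has monodromy $\sigma$. The same equation gives $\det\sigma^R=(-1)^n$, hence
$\det(-\sigma)=1$. So the form has determinant~1.

By \eqref{eq:zero}, Lemma~\ref{lem:orbit}(a) applies to $x_i=\sigma^{i-m}u$, and
$\lambda_i(s)=\pm\chi(u,\sigma^{R-i}s)=0$ for $0\leq i\leq m$. By \eqref{eq:simple}
and \eqref{eq:z}, the $T^i$ are mutually orthogonal tubes with
\[ c=(-1)^{m-1}(z^{1-m}-z^m). \]
As $T$ is unimodular of rank $n-2m-1$, it is the whole residue. If $R\geq5$, we
reduce the residue to $0$ by Lemma~\ref{lem:tube} and apply
Proposition~\ref{prop:basis}(b).

Let $R=3$, so that $m=2$, $c=z^2-z^{-1}$ and no $\alpha_i$ equals~3. If all
$\alpha_i=2$, then $n\geq7$ means $r\geq2$. We keep two of the tubes and reduce the
others to $0$, which leaves $G_1$ with $k=0$. If $\alpha_r\geq4$, then the Gram matrix
of $s^r_1,s^r_2,s^r_3$ has the rows $(0,0,1)$, $(-1,0,0)$, $(*,-1,0)$ and is
unimodular. We reduce the residue to their span by Lemma~\ref{lem:tube}, and then to
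the span of $s^r_1,s^r_2$ by Lemma~\ref{lem:move}(a). The basis
$s^r_1-s^r_2,\,-s^r_2$ has the Gram matrix $G_2$. In both cases
Proposition~\ref{prop:basis}(a) applies. With Proposition~\ref{prop:series}, this
proves Theorem~\ref{thm:main}(i).

\paragraph{Even exponents.}
Let $R=2h$. Then all $\alpha_i$ are odd, $n$ is even, and $1+z$ is invertible on $T$.
By \eqref{eq:serre}, the unimodular form $B(x,y)=\chi(x,\sigma^hy)$ is skew-symmetric.
Put $\widetilde V_+=V_+\oplus\ZZ w$, and extend $\sigma$ to an automorphism $\tau$ by
$\tau w=u-w$. The characteristic polynomial of $\tau$ is
$(1+t)p_A\Delta_0=p_A\widetilde\Delta_0$. For $x\in\widetilde V_+$ and $y\in V_+$, define
\[ (x,y)=B((1+\tau)x,y),\qquad (y,w)=-B(u,\sigma y),\qquad (w,w)=0. \]
Then \eqref{eq:mono} holds. For $y\in V_+$, it follows directly from the definition
and the skew-symmetry of $B$. For $y=w$, we have $(w,\tau w)=B(u,u)=0$ and
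\[ -(x,\tau w)=-B(u,\sigma x)-B((1+\sigma)x,u)=B(u,x)=(w,x)\qquad(x\in V_+). \]

The numbers $\gamma_j=(w,\tau^jw)$ satisfy $\gamma_0=0$ and
$\gamma_j+\gamma_{j+1}=\chi(u,\sigma^{h+j}u)$. By \eqref{eq:zero}, they vanish for
$-h\leq j\leq h+1$, and $\gamma_{-h-1}=-1$. So Lemma~\ref{lem:orbit} applies with
$m=h+1$ and $x_i=\tau^{i-h}w$. We have $(x_i,s)=\chi(u,\sigma^{R-i}s)=0$ for
$0\leq i\leq m$. The vectors $x_{-m},\dots,x_m$ span the same group as $w$ and
$u,\dots,\sigma^{-R-1}u$, so they complete a basis of $T$ to one of $\widetilde V_+$.

On $T$, the form is $(y,y')=\chi((1+z)y,z^hy')$ by \eqref{eq:z}, which is unimodular.
For the generators $s'_j=(1+z)^{-1}s^i_j$ of $T^i$ we get
$(s'_j,s'_l+s'_{l+1})=\chi(s^i_j,s^i_{l+h})$. With these generators, $T^i$ is
therefore a tube with
\begin{equation}\label{eq:even}
(1+z)c=z^{1-h}-z^{1+h}.
\end{equation}
By Lemma~\ref{lem:orbit}, $\widetilde V_+$ is unimodular and has a chain of length
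$h+1$ with residue $T$. Its rank is odd, so we can choose the sign of the form to
make the determinant~1.

If $R\geq4$, we conclude by Lemma~\ref{lem:tube} and Proposition~\ref{prop:basis}(b).
If $R=2$, then either all tubes have $c=1-z$ or all have $c=z-1$. In the first case,
we reduce the residue to $T^r_{\{1,2\}}$, which gives $G_1$. In the second case, we
reduce it to $T^1_{\{1\}}\oplus T^r_{\{1,2\}}$ if $r\geq2$. If $r=1$, then $n\geq7$
forces $\alpha_1\geq5$, and we reduce it to $T^1_{\{1,2,4\}}$. Both give $G_3$ after
reordering. Proposition~\ref{prop:basis}(a) now proves Theorem~\ref{thm:main}(ii).

For (iii), Proposition~\ref{prop:series} shows
$\delta:=\det(1+\sigma^{-1})=4p_A(-1)$. The quotient of $V_+$ by the span of all
$\sigma^ju$ is a quotient of $T$ on which $\sigma$ acts as $z$. Thus $1+\sigma$ is
surjective on it, and the cokernel of $1+\sigma$ on $V_+$ is cyclic, generated by $u$.

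Suppose that $\sigma=-G^{-1}G^t$ is a Coxeter element. Then this cokernel is
isomorphic to that of $G-G^t$. By the normal form of integral skew-symmetric matrices
of even size, it is of the form $H\oplus H$. Being cyclic, it vanishes. Hence
$\delta=\det(G^t-G)$ is a square equal to $\pm1$, that is, $\delta=1$.

Conversely, let $\delta=1$ and $h\geq2$. On $V_+$, our form is
$B(x,(1+\sigma^{-1})y)$. It has monodromy $\sigma$ and determinant~1. As $n$ is even,
the same holds for its negative
\[ -\chi(x,\sigma^hy)-\chi(x,\sigma^{h-1}y), \]
which we use from now on. By \eqref{eq:zero}, Lemma~\ref{lem:orbit}(a) applies with
$m=h$ and $x_i=\sigma^{i-h}u$, and $T\subset\ker\lambda$. The residue is unimodular and
contains the unimodular lattice $T$ with corank one. By Lemma~\ref{lem:move}(a), we can
reduce it to $T$. If $h\geq3$, we conclude as before. If $h=2$, then
$c=-z^{-1}+1-z+z^2$ by \eqref{eq:even} and the change of sign, and $n\geq7$ means
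$r\geq1$. We reduce the residue to $T^r_{\{1,2\}}$ if $\alpha_r=3$, and to
$T^r_{\{1,3\}}$ if $\alpha_r\geq5$. This gives $G_1$ and proves (iii).

\paragraph{The Fuchsian case.}
Let $R=1$. Then $\chi$ has monodromy $\sigma$. By the semiorthogonal decomposition of
Section~\ref{sec:sing}, it suffices to find an exceptional sequence of length $n-1$ in
the numerical K-group of $\calZ$. We use Lemma~\ref{lem:pair} with $x=-[P]$ and the
sequence of the $[S^i_j]$, $j\neq0$. What is needed is a class $f$ of rank one with
$\chi(f,f)=1$.

If $g=0$, take $f=[\calO]$. If $\alpha_r\geq4$, take $f=[\calO]+\sum_jn_j[S^r_j]$ and
put $d_j=n_j-n_{j-1}+\delta_{j,0}$. All families of integers $d_j$ with sum~1 arise in
this way. From \eqref{eq:simple}, $\chi(\calO,S^r_j)=\delta_{j,0}$ and
$\chi(S^r_j,\calO)=-\delta_{j,-1}$ we obtain
\[ \chi(f,f)=1-g+\tfrac12\Big(\sum\nolimits_jd_j^2-1\Big). \]
It remains to solve $\sum d_j=1$, $\sum d_j^2=2g+1$, which is done as in Cauchy's lemma
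on polygonal numbers. By the three-square theorem, $8g+3=a_1^2+a_2^2+a_3^2$ with odd
$a_i$, and we may assume $a_i\equiv1\bmod4$. Let four of the $d_j$ be the integers
$(1\pm a_1\pm a_2\pm a_3)/4$ with an even number of minus signs, and let the others be
zero. This completes the proof of Theorem~\ref{thm:main}. \qed

\paragraph{Proof of the Corollary.}
Stanley's theorem \cite[Theorem~4.4]{St} states that a graded Cohen--Macaulay domain of
dimension $d$ is Gorenstein if and only if $p_A(1/t)=(-1)^dt^kp_A(t)$ for some integer
$k$. Characteristic polynomials of Coxeter elements are reciprocal, so the condition
in Corollary~\ref{cor:iff} is necessary.

Now let $X$ be Gorenstein, of any exponent. By Riemann--Roch, $\dim A_k$ is for large
$k$ the sum of a linear function and of functions with periods $\alpha_i$. Hence
$p_A\Delta_0$ is a polynomial. It is reciprocal with constant term~1. Choose $l\geq0$
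such that $\Phi=(1+t)^lp_A\Delta_0$ has odd degree $2m+1\geq7$.

Let $(\gamma_j)_{j\in\ZZ}$ be the solution of the linear recurrence with characteristic
polynomial $\Phi$ such that $\gamma_{-m}=-1$ and $\gamma_j=0$ for $-m<j\leq m$. Then
$\gamma_{m+1}=1$. The sequence $(-\gamma_{1-j})$ satisfies the same conditions, so
$\gamma_{1-j}=-\gamma_j$. Therefore $(t^i,t^j)=\gamma_{j-i}$ defines a form on
$\ZZ[t]/(\Phi)$ for which multiplication by $t$ satisfies \eqref{eq:mono}. By
Lemma~\ref{lem:orbit}, it is unimodular and has a chain of length $m$ with residue $0$.
For a suitable sign, it has determinant~1. By Proposition~\ref{prop:basis}(b), $\Phi$
is the characteristic polynomial of a Coxeter element. So is $(1+t)^l\Delta_0$, which
belongs to the star with $l$ additional arms of one vertex. \qed

\section{Categorical interpretation}
The Coxeter element of Theorem~\ref{thm:main}(i) lifts to the autoequivalence $(1)$ of
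$\Dsgr(A)$, and no smoothability of $X$ is required for this. For $R=1$ and $g=0$, its
factorisation into reflections comes from a full exceptional collection \cite{KST,LP}.

For $R>1$ and $g=0$, the category still has a full exceptional collection, by the
decomposition of Section~\ref{sec:sing}. By \eqref{eq:serre}, however, the resulting
Coxeter element is $\sigma^R$, and in general this does not compute the Poincar\'e
series. For example, $x^4z+xy^3+yz^2=0$ has weights $4,7,9$, degree $25$, genus $0$,
exponent $5$ and $(\alpha_1,\alpha_2,\alpha_3)=(4,7,9)$. The characteristic polynomials
of $\sigma$ and $\sigma^5$ are
\[ \frac{1-t^{25}}{1-t}\qquad\text{and}\qquad\frac{(1-t^5)^5}{1-t}. \]
Both automorphisms are Coxeter elements on the same group of rank 24, for two different
forms. The roots constructed above are only classes in $V_+$. We do not know whether,
for $R>1$, their reflections lift to spherical twists on a geometrically defined
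category, as they do in \cite{EP1}.

\end{document}
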